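\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sd}{\mathsf d}
\newcommand{\sa}{\mathsf a}
\newcommand{\mloop}{\mu^{\mathrm{loop}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\clen}{clen}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
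\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Loops on non-smooth surfaces: bounds at every cutoff\\ and the Polyakov-Alvarez formula for arbitrary loop measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the plane the metric $e^\rho|dz|^2$, where $\rho$ has compact support and $e^\rho$ is locally integrable. Let $E_\delta(\rho)$ be the mass of the Brownian loops of length at least $\delta$, with the area term subtracted. Park, Pfeffer and Sheffield showed that $E_\delta(\rho)\to\frac1{48\pi}(\rho,\rho)_\nabla$ as $\delta\to0$ when $\rho$ is Lipschitz. We prove that
\[
0\le E_\delta(\rho)\le \frac1{32\pi}(\rho,\rho)_\nabla
\]
for \emph{every} $\delta>0$, with no regularity assumption on $\rho$. The limit formula also needs no regularity: it holds in $[0,\infty]$, both pointwise and in the sense of $\Gamma$-convergence.

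We then replace the Brownian bridge by an arbitrary random loop. The expansion holds for all $\rho$ of finite Dirichlet energy, uniformly on precompact families, as soon as a typical point of the loop has a finite second moment. None of these three conditions can be weakened.
\end{abstract}

\section{Introduction}

We begin with the classical picture. Let $Z(t)$ be the trace of $e^{t\Delta/2}$ on a smooth closed surface. By Weyl's law, $Z(t)$ is asymptotic to the area divided by $2\pi t$, and the next term is topological \cite{MS}. The integral of $Z(t)\,dt/t$ over a range of $t$ is the mass that the Brownian loop measure of Lawler and Werner \cite{LW} gives to loops with duration in that range; see \cite{APPS}. Cut this integral off at $t=\delta$ and multiply a flat metric by $e^\rho$. The cutoff then contributes a divergent area term and a finite multiple of the Dirichlet energy $(\rho,\rho)_\nabla=\int|\nabla\rho|^2$. This is the Polyakov-Alvarez formula \cite{Pol,Alv,OPS}.

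Park, Pfeffer and Sheffield \cite{PPS} extended the loop form of this expansion to Lipschitz $\rho$, uniformly over families that are uniformly Lipschitz and precompact in $W^{1,1}$ \cite[Theorem~1.4]{PPS}. They deduced it from a theorem for rotationally invariant loop measures whose expected occupation density is a Schwartz function \cite[Theorem~1.12]{PPS}. They asked whether the assumptions on $\rho$ and on the occupation measure could be relaxed \cite[Questions~6.1 and~6.2]{PPS}.

This paper strengthens their result in two directions. For Brownian loops, we turn the expansion into a pair of inequalities that hold at every cutoff and for every conformal factor. In particular, the area term is always a lower bound for the loop mass. For general loop measures, we find the optimal hypotheses on the loop, on the conformal factor and on the family.

Several ingredients come from earlier work. Combining spectral sum rules with an inequality for a pair of eigenvalues is the method of Harrell and Stubbe \cite{HS1,HS2}. Our main sum rule is an integrated form of Quillen's computation of the curvature of the determinant line bundle \cite{Qui}. Osgood, Phillips and Sarnak \cite{OPS} proved that the flat metric maximizes the determinant among conformal metrics of given area on a torus, and our lower bound is a finite-cutoff analogue of their theorem. For general loops we use two devices from the theory of nonlocal Sobolev norms: detecting $H^1$ through averaged differences, as in Bourgain, Brezis and Mironescu \cite{BBM}, and controlling level sets by maximal functions along lines, as in Nguyen \cite{Ngu}.

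\subsection{Main results}

We use the coordinates on loop space of \cite{PPS}.

\begin{defn}
Let $\mathcal L$ be the set of continuous loops $\ell:[0,1]\to\R^2$ with $\int_0^1\ell(s)\,ds=0$. For $x\in\R^2$, $t>0$ and $\ell\in\mathcal L$, the triple $L=(x,t,\ell)$ stands for the loop $s\mapsto x+\sqrt t\,\ell(s/t)$ of duration $t$. Its \emph{center} is $\cen(L)=x$. Its \emph{$\rho$-length} and \emph{center $\rho$-length} are
\[
\len_\rho(L)=t\int_0^1e^{\rho(x+\sqrt t\,\ell(s))}\,ds,\qquad \clen_\rho(L)=te^{\rho(x)}.
\]
\end{defn}

\begin{defn}
Let $d\ell$ be a probability measure on $\mathcal L$. Sample $\ell$ from it, let $s$ be independent and uniform on $[0,1]$, and set $Y=\ell(s)$. If $\E|Y|<\infty$, we call $\mu=t^{-2}\,dx\,dt\,d\ell$ a \emph{generalized loop measure}. It is \emph{non-degenerate} if no line contains $Y$ almost surely. If $\E|Y|^2<\infty$, we write $\Sigma=\E[YY^{\mathsf T}]$.
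\end{defn}

When $d\ell$ is the law of a Brownian bridge minus its mean, $\Sigma$ is $\frac1{12}$ times the identity, and $\mloop=\mu/2\pi$ is the Brownian loop measure.

\begin{defn}
Fix a compact set $S\subset\R^2$. Let $\cA_S$ be the set of Borel functions $\rho:\R^2\to\R$ that vanish off $S$ and have $\int_Se^\rho<\infty$. Let $H^1_S$ be the set of $\rho\in H^1(\R^2)$ that vanish off $S$, and put $(\rho,\rho)_\nabla=\infty$ for $\rho\in\cA_S\setminus H^1_S$. The \emph{excess mass} in a Borel set $D$ is
\[
E^\mu_\delta(\rho;D)=\int_{\{\cen(L)\in D\}}\bigl(\one\{\len_\rho(L)\ge\delta\}-\one\{\clen_\rho(L)\ge\delta\}\bigr)\,\mu(dL).
\]
We omit $D$ when $D=\R^2$, and we write $E_\delta$ when the measure is $\mloop$.
\end{defn}

The excess is well defined in $(-\infty,\infty]$ by Proposition~\ref{prop-defined}, and $H^1_S\subset\cA_S$ by Trudinger's inequality \cite{Tru}. Write $\Vol_\rho(D)=\int_De^\rho$. For bounded $D$, the second indicator can be integrated explicitly, which gives
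\[
\mloop\{L:\cen(L)\in D,\ \len_\rho(L)\ge\delta\}=\frac{\Vol_\rho(D)}{2\pi\delta}+E_\delta(\rho;D).
\]
The same holds for $\mu$ without the factor $2\pi$. So the excess is exactly the quantity studied in \cite{PPS}.

\begin{theorem}\label{thm-brownian}
Let $\rho\in\cA_S$.
\begin{enumerate}[(a)]
\item For every $\delta>0$,
\[
0\le E_\delta(\rho)\le\frac1{32\pi}(\rho,\rho)_\nabla .
\]
\item For every open $D\supset S$, we have $\lim_{\delta\to0}E_\delta(\rho;D)=\frac1{48\pi}(\rho,\rho)_\nabla$ in $[0,\infty]$.
\item If $\delta_n\to0$, $\rho_n\in\cA_S$ and $e^{\rho_n}\to e^\rho$ in $L^1(S)$, then $\liminf_nE_{\delta_n}(\rho_n)\ge\frac1{48\pi}(\rho,\rho)_\nabla$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) together give $\Gamma$-convergence. The lower bound in (a) is attained at $\rho=0$. By (b), the best constant in the upper bound lies between $\frac1{48\pi}$ and $\frac1{32\pi}$. We expect that it is $\frac1{48\pi}$, but we have not proved this; see Section~\ref{sec-open}.

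\begin{remark}[Weighting by loop soups]
Let $\nu$ be a finite measure on $\cA_S$, and let $c\ne0$. By (a), (b) and dominated convergence, $e^{cE_\delta(\rho)}\nu(d\rho)$ converges in total variation to $e^{c(\rho,\rho)_\nabla/48\pi}\nu(d\rho)$. For $c<0$ this requires nothing of $\nu$. For $c>0$ it is enough that $e^{c(\rho,\rho)_\nabla/32\pi}$ be $\nu$-integrable. No compactness is needed, in contrast with the vague convergence discussed in \cite{PPS}.
\end{remark}

We deduce part (a) from a statement about periodic metrics.

\begin{theorem}\label{thm-torus}
Let $\Gamma\subset\R^2$ be a lattice with fundamental cell $Q$, and let $\rho$ be smooth and $\Gamma$-periodic. For every $\delta>0$,
\[
0\le\mloop\{L:\cen(L)\in Q,\ \len_\rho(L)\ge\delta\}-\frac{\Vol_\rho(Q)}{2\pi\delta}\le\frac1{32\pi}\int_Q|\nabla\rho|^2 .
\]
Equality holds on the left only if $\rho$ is constant.
\end{theorem}

The loops counted here are the contractible loops on $\R^2/\Gamma$. By uniformization, it follows that among all Riemannian two-tori of given area, exactly the flat ones minimize the mass of contractible loops of length at least $\delta$. Spectral quantities that involve all loops can behave differently: on a long torus the flat metric does not minimize the regularized trace of the inverse Laplacian \cite{Oki}.

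We now turn to general loop measures.

\begin{theorem}\label{thm-general}
Let $\mu$ be a generalized loop measure.
\begin{enumerate}[(a)]
\item Suppose that $\E|Y|^2<\infty$, and let $D\supset S$ be open. For every $\rho\in H^1_S$,
\begin{equation}\label{eq-general}
\lim_{\delta\to0}E^\mu_\delta(\rho;D)=\frac12\int\nabla\rho\cdot\Sigma\nabla\rho .
\end{equation}
The convergence is uniform on precompact subsets of $H^1_S$.
\item Suppose that $\mu$ is non-degenerate, that $\rho\in\cA_S$ is not almost everywhere zero, and that $\int\rho_+e^\rho<\infty$. If $\limsup_{\delta\to0}E^\mu_\delta(\rho)<\infty$, then $\E|Y|^2<\infty$ and $\rho\in H^1_S$.
\item Suppose that $\mu$ is non-degenerate and $\E|Y|^2<\infty$. If \eqref{eq-general}, with $D=\R^2$, holds uniformly on a bounded set $\mathcal B\subset H^1_S$, then $\mathcal B$ is precompact.
\end{enumerate}
\end{theorem}

Part (a) assumes no symmetry and no occupation density. For example, $d\ell$ may be concentrated on a single loop. The function $\rho$ may be unbounded. A uniformly Lipschitz family in $H^1_S$ that is precompact in $W^{1,1}$ is precompact in $H^1$, so the families of \cite{PPS} are covered, subject to the following remark.

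\begin{remark}[The support must avoid $\partial D$]
The abstract of \cite{PPS} takes $\rho$ compactly supported in $D$, while the theorems there ask only that $\rho$ vanish outside $D$. The stronger reading is needed. Let $D$ be the unit disk and $\rho=(1-|x|)_+$. The integrand of $E_\delta(\rho;D^c)$ is nonnegative. There is $c>0$ such that, for small $\delta$, $1<|x|<1+\sqrt\delta$ and $\delta/2\le t\le\delta$, we have $\len_\rho(L)\ge(1+c\sqrt\delta)t$ with probability at least $c$. Integrating over these $x$ and over $\delta/(1+c\sqrt\delta)\le t<\delta$ gives $\liminf E_\delta(\rho;D^c)>0$. Theorem~\ref{thm-brownian}(b) for the whole plane then yields $\limsup E_\delta(\rho;D)<\frac1{48\pi}(\rho,\rho)_\nabla$.
\end{remark}

\subsection{Proof outline}

Theorem~\ref{thm-general}(a) rests on an exact formula, found by dilating each loop about one of its own points. Fix $z\in\R^2$, $\ell$ and $s$. For $s'\in[0,1]$ write $h=\ell(s')-\ell(s)$, and put
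\[
q(r)=\int_0^1e^{\rho(z+rh)-\rho(z)}\,ds',\qquad r_0=\sqrt{\delta e^{-\rho(z)}} .
\]
The loop $(z-r\ell(s),r^2,\ell)$ passes through $z$, and its $\rho$-length is less than $\delta$ exactly when $r^2q(r)<r_0^2$. We call such $r$ a \emph{short scale}. The short scales need not form an interval, but only their Lebesgue measure matters. Define
\[
R_\delta(z,\ell,s)=\bigl|\{r>0:r^2q(r)<r_0^2\}\bigr|,\qquad X_\delta=\frac{R_\delta-r_0}{r_0^2}.
\]

\begin{lem}\label{lem-identity}
Let $\E|Y|^2<\infty$, and let $\rho\in H^1_S$ with $\|\nabla\rho\|_2\le N$. For every $\delta>0$ we have $\E\int X_\delta^2\,dz\le C(N)\,\E|Y|^2$ and
\[
E^\mu_\delta(\rho)=\E\int_{\R^2}(Y\cdot\nabla\rho(z))\,X_\delta\,dz .
\]
\end{lem}

\begin{lem}\label{lem-limit}
Let $\E|Y|^2<\infty$, $\rho_n\to\rho$ in $H^1_S$ and $\delta_n\to0$. Let $X_n$ be the function $X_{\delta_n}$ built from $\rho_n$. Along a subsequence, $X_n\to\frac12Y\cdot\nabla\rho(z)$ for almost every $(z,\ell,s)$.
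\end{lem}

We prove these lemmas and Theorem~\ref{thm-general}(a) in Section~\ref{sec-scales}, and the converse statements in Section~\ref{sec-necessity}.

The bounds at a fixed cutoff are spectral. In Section~\ref{sec-cutoff} we show that the excess of a periodic density $w=e^\rho$ decreases along the flow
\[
\partial_\sigma w=1-\tfrac{\delta}{24}\,\Delta(1/w)
\]
and is asymptotically nonnegative as $\sigma\to\infty$. A second deformation, through Cauchy-Riemann operators, increases the excess and gives the upper bound. In Section~\ref{sec-dissipation} we bound the dissipation of the first flow from below, which leads to Theorem~\ref{thm-brownian}(c). Section~\ref{sec-plane} removes smoothness and periodicity.

\section{Excess mass vs.\ short scales}\label{sec-scales}

Throughout the paper $w=e^\rho$, and $|S|$ is the area of $S$. In this section and the next we write
\[
A(x,r)=\int_0^1w(x+r\ell(s))\,ds,
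\]
so that $\len_\rho(x,t,\ell)=tA(x,\sqrt t)$. We first check that the excess makes sense.

\begin{prop}\label{prop-defined}
For every generalized loop measure and every $\rho\in\cA_S$, the mass of $\{\len_\rho<\delta\le\clen_\rho\}$ is finite and locally bounded in $\delta\in(0,\infty)$.
\end{prop}

\begin{proof}
The loops in this set with center in $S$ have mass at most $\Vol_\rho(S)/\delta$. Any other loop in the set has $t\ge\delta$, and the fraction $f(x,t,\ell)$ of its time spent in $S$ exceeds $1-\delta/t$. Since $\int f\,dx=|S|$, those with $t>2\delta$ have mass at most $|S|/\delta$. For $t\le2\delta$, we have $f\le f^*(x,\ell)$, where $f^*$ is the measure of the set of $s$ for which the segment $x+[0,\sqrt{2\delta}]\ell(s)$ meets $S$. The substitution $a=\delta/t$ turns $dt/t^2$ into $da/\delta$. So the remaining loops have mass at most $\delta^{-1}\E\int f^*dx\le C_S\,\delta^{-1}(1+\sqrt\delta\,\E|Y|)$.
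\end{proof}

For the rest of this section, $\E|Y|^2<\infty$, $\rho\in H^1_S$ and $\|\nabla\rho\|_2\le N$. By Trudinger's inequality \cite{Tru}, $\|w\|_{L^p(S)}\le C(S,N,p)$ for all $p<\infty$. Hence $\nabla w=w\nabla\rho$, and $\rho\mapsto w-1$ is continuous from $H^1_S$ to $W^{1,3/2}(\R^2)$. For a Sobolev function $f$ and a vector $h$, set
\[
M_hf(z)=\sup_{r>0}\frac1r\int_0^r|h\cdot\nabla f(z+r'h)|\,dr' .
\]
Then $|f(z+rh)-f(z)|\le rM_hf(z)$ for almost every $(z,r)$. The one-dimensional maximal theorem gives $\|M_hf\|_p\le C_p|h|\,\|\nabla f\|_p$ for $p>1$. Statements about functions of $r$ are understood to hold almost everywhere. Large increments of $\rho$ need a separate estimate.

\begin{prop}\label{prop-large}
Let $h\in\R^2$ and $f_r(z)=\rho(z+rh)-\rho(z)$. Then
\[
\int_0^\infty\int_{\R^2}e^{2|f_r|}\,\one\{|f_r|>1\}\,dz\,\frac{dr}{r^3}\le C(N)|h|^2 .
\]
\end{prop}

\begin{proof}
By rescaling $r$ we may assume $|h|=1$. With the convention $\hat f(\xi)=\int fe^{-2\pi i\xi\cdot z}dz$, we have $|\hat f_r|\le\min(r,|\xi|^{-1})\,|\widehat{\nabla\rho}|$. Let $p>2$ and $1/p_*=1/2-1/p$. The Hausdorff-Young and H\"older inequalities give
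\[
\|f_r\|_p\le N\,\|\min(r,|\xi|^{-1})\|_{p_*}=N(\pi p/2)^{1/p_*}r^{2/p}\le N\sqrt{2p}\;r^{2/p}.
\]
Therefore
\[
\int e^{4|f_r|}\one\{|f_r|>1\}\le\sum_{j\ge0}\frac{4^j}{j!}\|f_r\|_{j+3}^{j+3}\le C(N)r^2 .
\]
By Cauchy-Schwarz, $\int e^{2|f_r|}\one\{|f_r|>1\}\le C(N)\,r\,\|f_r\|_4^2$. Finally, the Sobolev inequality $\|f\|_4^2\le C\int|\xi||\hat f|^2$ yields
\[
\int_0^\infty\|f_r\|_4^2\,\frac{dr}{r^2}\le C\int|\xi|\,|\widehat{\nabla\rho}|^2\int_0^\infty\min(r,|\xi|^{-1})^2\,\frac{dr}{r^2}\,d\xi\le2CN^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-identity}]
\textit{Step 1: The bound on $X_\delta$.} Fix $(z,\ell,s)$. With $h=\ell(s')-\ell(s)$ and $f_r$ as above, put
\[
\theta=\int_0^1M_h\rho(z)\,ds',\qquad B(r)=\int_0^1e^{2|f_r(z)|}\one\{|f_r(z)|>1\}\,ds',\qquad\omega^2=\int_0^\infty B(r)\,\frac{dr}{r^3}.
\]
Since $\E\int_0^1|h|^2ds'=2\E|Y|^2$, the maximal theorem and Proposition~\ref{prop-large} give
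\begin{equation}\label{eq-theta}
\E\int(\theta^2+\omega^2)\,dz\le C(N)\,\E|Y|^2 .
\end{equation}
Let $T$ be the symmetric difference of $(0,r_0)$ and the set of short scales, and let $v=\max(r/r_0,r_0/r)$. On $T$ we have $v^2\le\max(q,1/q)$, so Jensen's inequality gives $v^4\le\int_0^1e^{2|f_r|}ds'$. Since $e^{2y}-1\le7y$ on $[0,1]$,
\[
v^4-1\le7\min(1,r\theta)+B(r)\qquad\text{on }T .
\]
Thus $T$ is covered by $T_1=\{v^4-1\le14\min(1,r\theta)\}$ and $T_2=\{v^4-1\le2B(r)\}$.

We always have $|r-r_0|\le r_0(v-1)$. On $T_1$ we have $r<2r_0$, and so $|r-r_0|\le r_0(v^4-1)/4\le7r_0^2\theta$. On $T_2$ we have $2B(r)\ge v^3(v-1)\ge r^3r_0^{-4}|r-r_0|$, and so
\begin{equation}\label{eq-T2}
\tfrac14|T_2|^2\le\int_{T_2}|r-r_0|\,dr\le2\omega^2r_0^4 .
\end{equation}
Hence $|X_\delta|\le|T|/r_0^2\le14\theta+3\omega$, and the bound follows from \eqref{eq-theta}.

\medskip\noindent
\textit{Step 2: The identity.} For almost every $(x,\ell)$, the function $r\mapsto A(x,r)$ has a locally absolutely continuous version with $A(x,0)=w(x)$ and
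\[
\partial_rA=\int_0^1\ell(s)\cdot\nabla w(x+r\ell(s))\,ds .
\]
The substitution $z=x+r\ell(s)$ gives
\begin{equation}\label{eq-root}
\E\int\!\!\int_0^\infty\one\{r^2A<\delta\}\,\partial_rA\,dr\,dx=\E\int(Y\cdot\nabla w(z))\,R_\delta\,dz .
\end{equation}
These integrals converge absolutely by Step 1, because $wR_\delta=\sqrt{\delta w}+\delta X_\delta$. Since $\E Y=0$, the right side equals $\delta\,\E\int(Y\cdot\nabla\rho)X_\delta\,dz$.

Now consider $\varphi(r)=(\delta r^{-2}-A(x,r))_+-(\delta r^{-2}-w(x))_+$. It tends to $0$ as $r\to0$ and as $r\to\infty$, and
\[
\varphi'(r)=\frac{2\delta}{r^3}\bigl(\one\{r^2A\ge\delta\}-\one\{r^2w(x)\ge\delta\}\bigr)-\one\{r^2A<\delta\}\,\partial_rA .
\]
Integrate in $r$, using $2\,dr/r^3=dt/t^2$, and then in $(x,\ell)$. By Proposition~\ref{prop-defined} and Fubini's theorem, the left side of \eqref{eq-root} equals $\delta E^\mu_\delta(\rho)$.
\end{proof}

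\begin{proof}[Proof of Lemma~\ref{lem-limit}]
A subscript $n$ marks objects built from $\rho_n$, and we write $r_n=\sqrt{\delta_n/w_n(z)}$. By the maximal theorem in $L^{3/2}$ and \eqref{eq-theta}, we can pass to a subsequence along which, for almost every $(z,\ell,s)$,
\[
w_n(z)\to w(z),\qquad\varepsilon_n:=\int_0^1M_h(w_n-w)(z)\,ds'\to0,\qquad\delta_n\omega_n^2\to0 .
\]
Put $c=Y\cdot\nabla\rho(z)$. We apply Lebesgue's differentiation theorem on lines, and dominated convergence in $s'$ with majorant $M_hw(z)$. Since $\int_0^1h\,ds'=-Y$, this shows that $q(r)=1-cr+o(r)$ for almost every $(z,\ell,s)$. Moreover
\[
|w_n(z)(q_n(r)-1)-w(z)(q(r)-1)|\le\varepsilon_nr .
\]

Fix such a point and $\varepsilon>0$. There is $\eta>0$ such that $|q_n(r)-1+cr|\le\varepsilon r$ for $r<\eta$ and all large $n$. We take $\eta$ so small that both functions $r^2(1-(c\pm\varepsilon)r)$ increase on $(0,\eta)$. The measure of the short scales in $(0,\eta)$ then lies between the two numbers $r_n+\frac12(c\pm\varepsilon)r_n^2+O(r_n^3)$. Once $2r_n\le\eta$, the short scales beyond $\eta$ belong to $T_2$. By \eqref{eq-T2}, they have measure at most $4\omega_n^2r_n^4/\eta=o(r_n^2)$. Hence $\limsup|X_n-c/2|\le\varepsilon/2$.
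\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}(a)]
It suffices to show that $E^\mu_{\delta_n}(\rho_n;D)\to\frac12\int\nabla\rho\cdot\Sigma\nabla\rho$ along a subsequence, whenever $\rho_n\to\rho$ in $H^1_S$ and $\delta_n\to0$. Along the subsequence of Lemma~\ref{lem-limit}, the $X_n$ are bounded in $L^2(dz\,d\ell\,ds)$ and converge almost everywhere, so they converge weakly. The functions $Y\cdot\nabla\rho_n$ converge strongly. Lemma~\ref{lem-identity} now settles the case $D=\R^2$.

It remains to show that $E^\mu_\delta(\rho;D^c)\to0$ uniformly on bounded subsets of $H^1_S$. Let $d_0>0$ be the distance from $S$ to $D^c$. For $x\notin D$, the integrand vanishes unless $a=\delta/t$ lies between $1$ and $A(x,\sqrt t)$. Also $w(x+r\ell(s))=1$ unless $r|\ell(s)|\ge d_0$. So the loops with $t\le2\delta$ contribute at most
\[
\frac2\delta\,\E\int_{D^c}\sup_{r\le\sqrt{2\delta}}|A(x,r)-1|\,dx
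\le\frac2\delta\|\nabla w\|_1\,\E\bigl[\sqrt{2\delta}\,|Y|;\ \sqrt{2\delta}\,|Y|\ge d_0\bigr].
\]
This is at most $4d_0^{-1}\|\nabla w\|_1\E[|Y|^2;\sqrt{2\delta}\,|Y|\ge d_0]$, which tends to $0$.

A loop with $t>2\delta$ contributes only if $A<\delta/t$. By Jensen's inequality, this forces $\int_0^1|\rho(x+\sqrt t\,\ell(s))|\,ds\ge\log(t/\delta)$. By Markov's inequality, these loops have mass at most
\[
\|\rho\|_1\int_{2\delta}^\infty\frac{\Prob[\sqrt t\,|Y|\ge d_0]}{t^2\log(t/\delta)}\,dt .
\]
This tends to $0$ by dominated convergence, since $\int_0^\infty t^{-2}\Prob[\sqrt t\,|Y|\ge d_0]\,dt=\E|Y|^2/d_0^2$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec-necessity}

Averaging over the cutoff turns the excess into a gap in Jensen's inequality. Let $\mu$ be any generalized loop measure. For $t,a>0$ define
\[
J(t,a)=\E\int\Bigl(\min(A(x,\sqrt t),a)-\int_0^1\min\bigl(w(x+\sqrt t\,\ell(s)),a\bigr)\,ds\Bigr)dx\ \ge0 .
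\]

\begin{prop}\label{prop-average}
If $\rho\in\cA_S$ and $\int\rho_+e^\rho<\infty$, then
\[
G_\rho(\delta):=\int_0^\infty J(\delta/a,a)\,\frac{da}a=\lim_{\delta_1\to0}\int_{\delta_1}^\delta E^\mu_{\delta'}(\rho)\,d\delta' .
\]
\end{prop}

\begin{proof}
Bounding $\min(A,a)$ by $a$ or by $A$ gives
\begin{equation}\label{eq-Jbound}
J(t,a)\le a|S|\quad\text{for }a<1,\qquad J(t,a)\le\int(w-a)_+\quad\text{for }a\ge1 .
\end{equation}
This majorant is integrable against $da/a$. By translation invariance,
\[
J(t,a)=\E\int\bigl(\min(A(x,\sqrt t),a)-\min(w(x),a)\bigr)\,dx ,
\]
which tends to $0$ as $t\to0$. So $G_\rho$ is finite and $G_\rho(0+)=0$. By Proposition~\ref{prop-defined}, we may integrate in $\delta'$ first to get
\[
\int_{\delta_1}^\delta E^\mu_{\delta'}(\rho)\,d\delta'=\int_0^\infty\bigl(J(t,\delta/t)-J(t,\delta_1/t)\bigr)\frac{dt}t=G_\rho(\delta)-G_\rho(\delta_1).\qedhere
\]
\end{proof}

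\begin{proof}[Proof of Theorem~\ref{thm-general}(b)]
By Proposition~\ref{prop-average}, there are $\Lambda$ and $\delta_0$ such that $G_\rho(\delta)\le\Lambda\delta$ for $\delta\le\delta_0$. Let $J_n(t)=\int_{2^{-n}}^{2^n}J(t,a)a^{-2}\,da$. For small $\delta_1$,
\[
\int_{2^n\delta_1}^{2^{-n}\delta_0}J_n(t)\,\frac{dt}{t^2}\le\int_{\delta_1}^{\delta_0}G_\rho(\delta)\,\frac{d\delta}{\delta^2}\le\Lambda\log\frac{\delta_0}{\delta_1}.
\]
Letting $\delta_1\to0$ shows that $\liminf_{t\to0}J_n(t)/t\le\Lambda$.

Let $\Pi_j$ be the nearest-point projection of $\R$ onto $[2^{j-1},2^j]$. If $W$ is a random variable with mean $A$, then $\min(A,a)-\E\min(W,a)$ equals $\E(W-a)_+$ for $a>A$, and $\E(a-W)_+$ for $a\le A$. Its integral over $[2^{j-1},2^j]$ is therefore at least $\frac12\E(\Pi_jW-\Pi_jA)^2\ge\frac12\Var(\Pi_jW)$. Apply this to $W=w(x+\sqrt t\,\ell(s))$, with only $s$ random. Writing $f_j=\Pi_jw-\Pi_j1\in L^2$ and $h=\ell(s')-\ell(s)$, we get
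\[
J_n(t)\ge\frac14\sum_{-n<j\le n}4^{-j}\,\E\int_0^1\|f_j(\cdot+\sqrt t\,h)-f_j\|_2^2\,ds' .
\]
Divide by $t$, apply Plancherel's theorem and Fatou's lemma, and let $n\to\infty$. This gives
\[
\sum_{j\in\mathbb Z}4^{-j}\int\E\bigl[(2\pi\xi\cdot Y)^2\bigr]\,|\hat f_j(\xi)|^2\,d\xi\le2\Lambda .
\]
If $\E|Y|^2=\infty$, the expectation is infinite for all $\xi$ off a line. Then every $f_j$ vanishes and $\rho=0$ almost everywhere, a contradiction. So $\Sigma$ is finite, and it is positive definite by non-degeneracy. Hence $\sum_j4^{-j}\|\nabla f_j\|_2^2<\infty$.

The truncation of $\rho$ at $\pm n\log2$ is $\log(1+\sum_{-n<j\le n}f_j)$. Since $\nabla f_j=0$ almost everywhere off $\{2^{j-1}<w<2^j\}$, its Dirichlet energy is at most $4\sum_j4^{-j}\|\nabla f_j\|_2^2$. The truncations vanish off $S$, so they are bounded in $H^1$. Thus $\rho\in H^1_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}(c)]
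Let $\mathcal Q(\rho)$ denote the right side of \eqref{eq-general}. It is the square of an equivalent Hilbert norm on $H^1_S$. Any sequence in $\mathcal B$ has a subsequence $\rho_n$ with a weak limit $\rho$. Then $w_n\to w$ in $L^1(S)$, and the $w_n$ are bounded in $L^2(S)$. By \eqref{eq-Jbound} and dominated convergence, $G_{\rho_n}(\delta)\to G_\rho(\delta)$ for each $\delta$.

By hypothesis and Proposition~\ref{prop-average}, $G_{\rho_n}(\delta)/\delta\to\mathcal Q(\rho_n)$ as $\delta\to0$, uniformly in $n$. By part (a), $G_\rho(\delta)/\delta\to\mathcal Q(\rho)$. Therefore $\mathcal Q(\rho_n)\to\mathcal Q(\rho)$, and $\rho_n\to\rho$ strongly.
\end{proof}

\section{Loop mass vs.\ area at a fixed cutoff}\label{sec-cutoff}

From now on the loops are Brownian. Fix a lattice $\Gamma$ with cell $Q$, and write $\tau=\delta/2$. For periodic $w=e^\rho\in L^1(Q)$, put
\[
\cM_\tau(w)=\mloop\{\cen\in Q,\ \len_\rho\ge2\tau\},\qquad\cE_\tau(w)=\cM_\tau(w)-\frac1{4\pi\tau}\int_Qw .
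\]
In this section $w$ is smooth and positive, $u=1/w$, and spatial integrals are over $Q$. We prove the inequalities of Theorem~\ref{thm-torus} in three steps.

\medskip\noindent
\textit{Step 1: A sum rule.} Let $p_t(x,y)$ be the kernel of $e^{tu\Delta}$ on the whole plane with respect to $w\,dy$, and let $p_t(x)=p_t(x,x)$. Let $(Z_s)_{s\in[0,1]}$ be a standard planar Brownian bridge from $0$ to $0$, and put
\[
W_r(x)=\int_0^1w(x+\sqrt{2r}\,Z_s)\,ds .
\]
The first identity below is the usual bridge decomposition for time-changed Brownian motion; compare \cite{BW}.

\begin{prop}\label{prop-bridge}
For Borel $\phi\ge0$,
\begin{equation}\label{eq-bridge}
\int_0^\infty\phi(t)p_t(x)\,dt=\int_0^\infty\E\,\phi(rW_r(x))\,\frac{dr}{4\pi r}.
\end{equation}
Consequently $\cM_\tau(w)=\int_\tau^\infty\frac{dt}t\int p_tw$.
\end{prop}

\begin{proof}
For $z>0$, the function $\int_0^\infty e^{-zt}p_t(x,y)\,dt$ is the Green function of $-\Delta+zw$. Express it by the Feynman-Kac formula, differentiate in $z$, and let $y\to x$. This gives \eqref{eq-bridge} for $\phi(t)=te^{-zt}$. The general case follows from uniqueness of Laplace transforms.

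Now take $\phi(t)=t^{-1}\one\{t\ge\tau\}$, multiply by $w(x)$, and integrate over $Q$. When $x$ is uniform in $Q$, the law of $x+\sqrt{2r}Z$ modulo $\Gamma$ is invariant under cyclic shifts of time. So the factor $w(x)$ can be replaced by $W_r(x)$, and we obtain
\[
\int_Q\int_0^\infty\Prob[rW_r(x)\ge\tau]\,\frac{dr}{4\pi r^2}\,dx .
\]
With $t=2r$, and after recentering the bridge using periodicity, this is $\cM_\tau(w)$.
\end{proof}

Let $\Gamma^*=\{k:k\cdot\Gamma\subset2\pi\mathbb Z\}$. Write $\Av$ for the average over $k\in\R^2/\Gamma^*$, a torus of area $4\pi^2/|Q|$. Put $\zeta=k_1+ik_2$ and $\sd=\partial_1+i\partial_2$. For smooth real periodic $\alpha,\beta$, define operators on $L^2(\R^2/\Gamma,dx)$ by
\[
P=e^{\beta/2}(-i\sd+\zeta)e^{-\alpha/2},\qquad\sa=e^{(\beta-\alpha)/2}.
\]
For $k\notin\Gamma^*$, the operator $P$ has a compact inverse. So there are orthonormal bases $(\phi_i)$ and $(\chi_i)$, and numbers $\lambda_i>0$, with $P\phi_i=\sqrt{\lambda_i}\,\chi_i$. By the min-max principle, the ordered $\lambda_i$ are comparable to the ordered numbers $|k+\gamma|^2$, $\gamma\in\Gamma^*$, uniformly in $k$. Define
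\[
\cM_\tau(\alpha,\beta)=\Av\int_\tau^\infty\Tr e^{-tP^*P}\,\frac{dt}t,\qquad\cE_\tau(\alpha,\beta)=\cM_\tau(\alpha,\beta)-\frac1{4\pi\tau}\int e^{\alpha-\beta}.
\]

When $(\alpha,\beta)=(\rho,0)$, the functions $\psi_i=e^{ik\cdot x}w^{-1/2}\phi_i$ satisfy $-\Delta\psi_i=\lambda_iw\psi_i$ and form an orthonormal basis of $L^2(Q,w\,dx)$. The Bloch decomposition reads
\begin{equation}\label{eq-bloch}
p_t(x)=\Av\sum_ie^{-t\lambda_i}|\psi_i(x)|^2 .
\end{equation}
Hence $\cE_\tau(\rho,0)=\cE_\tau(w)$ by Proposition~\ref{prop-bridge}.

Along a smooth path of pairs $(\alpha,\beta)$ we have $\dot P=\frac12(\dot\beta P-P\dot\alpha)$. So the derivative of $\Tr e^{-tP^*P}$ along the path is $t\,\partial_t[\Tr(\dot\beta e^{-tPP^*})-\Tr(\dot\alpha e^{-tP^*P})]$. Integrating against $dt/t$ gives
\begin{equation}\label{eq-variation}
\dot\cM_\tau=\Av\bigl[\Tr(\dot\alpha\,e^{-\tau P^*P})-\Tr(\dot\beta\,e^{-\tau PP^*})\bigr].
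\end{equation}

\begin{prop}\label{prop-sumrule}
Let $\sa_{ij}=\langle\chi_j,\sa\phi_i\rangle$. For all $\alpha$, $\beta$ and $\tau>0$,
\[
\Av\sum_{i,j}|\sa_{ij}|^2\int_0^1e^{-\tau(s\lambda_i+(1-s)\lambda_j)}\,ds=\frac{|Q|}{4\pi\tau}.
\]
\end{prop}

\begin{proof}
As in \cite{Qui}, consider $F(\zeta)=\Tr(e^{-\tau P^*P}P^{-1}\sa)$. The heat operator depends smoothly on $\zeta\in\mathbb C$ in trace norm, so $F$ is smooth off $\Gamma^*$. It is $\Gamma^*$-periodic, because shifting $k$ by $\gamma\in\Gamma^*$ conjugates $P$ by $e^{i\gamma\cdot x}$.

We have $\partial_{\bar\zeta}P=0$, $\partial_{\bar\zeta}P^*=\sa$ and $Pe^{-tP^*P}P^{-1}=e^{-tPP^*}$. Duhamel's formula therefore gives
\[
\partial_{\bar\zeta}F=-\tau\int_0^1\Tr\bigl(e^{-s\tau P^*P}\,\sa\,e^{-(1-s)\tau PP^*}\,\sa\bigr)\,ds .
\]
This is $-\tau$ times the double sum in the statement, and it is bounded in $\zeta$.

Let $\Pi$ be the orthogonal projection onto the constants. As $\zeta\to0$,
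\[
P^{-1}\sa=\zeta^{-1}e^{\alpha/2}\,\Pi\,e^{-\alpha/2}+O(1)
\]
in operator norm. At $\zeta=0$, the operator $e^{-\tau P^*P}$ fixes the function $e^{\alpha/2}$. Hence $F=1/\zeta+O(1)$. Stokes' theorem on the punctured torus gives $\int\partial_{\bar\zeta}F\,dk=-\pi$. Dividing by the area $4\pi^2/|Q|$ completes the proof.
\end{proof}

\noindent
\textit{Step 2: A deformation that increases the excess.} We use the standard short-time expansion of heat kernels on the torus, taken with respect to $dx$ \cite{Gil}. For an operator with principal part $-\sa^2\Delta$, the diagonal is $(4\pi t\sa^2)^{-1}+O(1)$. For $-(\nabla+i\mathbf A)^2+V$, it is $(4\pi t)^{-1}-V/4\pi+O(t)$. The errors are uniform when the coefficients stay bounded in $C^\infty$ and $\sa$ stays away from $0$.

\begin{prop}\label{prop-upper}
We have $\cE_\tau(w)\le\frac1{32\pi}\int|\nabla\rho|^2$.
\end{prop}

\begin{proof}
For $\sigma\ge0$, let
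\[
\alpha_\sigma=\tfrac12\bigl(\rho+\log(w+\sigma)\bigr),\qquad\beta_\sigma=\tfrac12\bigl(\rho-\log(w+\sigma)\bigr).
\]
This path starts at $(\rho,0)$. Along it, $e^{\alpha-\beta}=w+\sigma$ and $\dot\alpha=-\dot\beta=\sa^2/2$. By \eqref{eq-variation}, convexity of the exponential and Proposition~\ref{prop-sumrule},
\[
\dot\cM_\tau=\Av\sum_{i,j}|\sa_{ij}|^2\,\frac{e^{-\tau\lambda_i}+e^{-\tau\lambda_j}}2\ge\frac{|Q|}{4\pi\tau}.
\]
Thus $\cE_\tau(\alpha_\sigma,\beta_\sigma)$ is nondecreasing in $\sigma$. It remains to find its limit.

Put $t=\tau/\sigma$ and $\eta=\log(1+w/\sigma)$, which is $O(1/\sigma)$ in $C^\infty$. Rescaling $P$ by $\sqrt\sigma$ shows that
\[
\cE_\tau(\alpha_\sigma,\beta_\sigma)=\cE_t\Bigl(\frac{\rho+\eta}2,\frac{\rho-\eta}2\Bigr).
\]
Join this pair to $(\rho/2,\rho/2)$ by a segment. By \eqref{eq-variation} and the first expansion, the terms of order $1/t$ in $\dot\cE_t$ cancel, and $\cE_t$ changes by $O(1/\sigma)$.

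Next let $\alpha=\beta=y\rho/2$ with $0\le y\le1$. Then $P^*P$ and $PP^*$ have the form $-(\nabla+i\mathbf A)^2+V$, with $V=\frac12\Delta\alpha$ and $V=-\frac12\Delta\alpha$ respectively. Since $\cE_t(0,0)=0$, the second expansion gives
\[
\cE_t(\rho/2,\rho/2)=-\int_0^1\!\!\int\frac\rho2\cdot\frac{y\Delta\rho}{8\pi}\,dx\,dy+O(t)=\frac1{32\pi}\int|\nabla\rho|^2+O(t).
\]
Now let $\sigma\to\infty$.
\end{proof}

\noindent
\textit{Step 3: A flow that decreases the excess.} We return to $(\alpha,\beta)=(\rho,0)$. Define
\[
b_{ij}=\int\bar\psi_i\,\sd\psi_j=-\int\psi_j\,\sd\bar\psi_i,\qquad
\Psi_t(\lambda,\lambda')=\frac{(e^{-t\lambda}-e^{-t\lambda'})^2}{e^{-t\lambda}+e^{-t\lambda'}},
\]
and define the \emph{dissipation}
\[
I_\tau(w)=\frac{|Q|}{4\pi\tau}-\int p_\tau\Bigl(1-\frac\tau{12}\Delta u\Bigr)dx .
\]
The functions $\sd\psi_j/\sqrt{\lambda_j}=ie^{ik\cdot x}\chi_j$ form an orthonormal basis of $L^2(Q,dx)$, and $|\sa_{ij}|^2=|b_{ij}|^2/\lambda_j$. The $\bar\psi_i$ are the eigenfunctions at $-k$, so the functions $\sd\bar\psi_i/\sqrt{\lambda_i}$ also form an orthonormal basis. Finally, the eigenvalue equation gives
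\begin{equation}\label{eq-gradient}
|\sd\psi_i|^2+|\sd\bar\psi_i|^2=2|\nabla\psi_i|^2=2\lambda_iw|\psi_i|^2+\Delta|\psi_i|^2 .
\end{equation}

\begin{prop}\label{prop-dissipation}
We have
\[
I_\tau(w)\ge\frac1{3\tau}\Av\sum_{i,j}\frac{|b_{ij}|^2}{\lambda_i\lambda_j}\Psi_\tau(\lambda_i,\lambda_j)\ge0 .
\]
\end{prop}

\begin{proof}
For a function $K(y,y')$, write
\[
\langle K\rangle=\Av\sum_{i,j}\frac{|b_{ij}|^2}{2\tau\lambda_i\lambda_j}K(\tau\lambda_i,\tau\lambda_j).
\]
Since $b_{ij}(-k)=-b_{ji}(k)$, this is unchanged when the arguments of $K$ are exchanged. Parseval's identity in $L^2(dx)$ and in $L^2(w\,dx)$ gives
\[
\sum_j\frac{|b_{ij}|^2}{\lambda_j}=\int|\psi_i|^2,\qquad\sum_j|b_{ij}|^2=\int u\,|\sd\bar\psi_i|^2 .
\]
By \eqref{eq-gradient}, the mean of the second sum over $\pm k$ is $\lambda_i\int|\psi_i|^2+\frac12\int|\psi_i|^2\Delta u$. Combining these identities with \eqref{eq-bloch}, and restating Proposition~\ref{prop-sumrule}, we obtain three absolutely convergent formulas:
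\[
\int p_\tau=\langle2ye^{-y}\rangle,\qquad\frac\tau2\int p_\tau\Delta u=\langle2y(y'-y)e^{-y}\rangle,\qquad\frac{|Q|}{4\pi\tau}=\Bigl\langle2y\,\frac{e^{-y}-e^{-y'}}{y'-y}\Bigr\rangle .
\]
Symmetrize each kernel, and put $m=(y+y')/2$ and $d=|y-y'|/2\le m$. The result is
\begin{equation}\label{eq-kappa}
I_\tau(w)=\langle2e^{-m}\kappa(m,d)\rangle,
\end{equation}
where
\[
\kappa(m,d)=m\Bigl(\frac{\sinh d}d-\cosh d+\frac d3\sinh d\Bigr)+d\sinh d-\frac{d^2}3\cosh d .
\]
The coefficient of $m$ is $\sum_{n\ge2}\frac{4n(n-1)}{3(2n+1)!}d^{2n}\ge0$. Hence
\[
\kappa(m,d)\ge\kappa(d,d)=\sinh d-e^{-d}(d+d^2/3).
\]
With $z=2d$,
\[
4e^{2d}\bigl(3\kappa(d,d)\cosh d-2\sinh^2d\bigr)=e^{2z}+4e^z-5-(3z+z^2/2)(e^z+1).
\]
The coefficient of $z^n/n!$ on the right is $0$ for $n\le3$, and it is $2^n+4-3n-\binom n2>0$ for $n\ge4$. So $2e^{-m}\kappa\ge\frac43e^{-m}\sinh^2d/\cosh d=\frac23\Psi_1(y,y')$, as required.
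\end{proof}

Let $w_\sigma$ solve
\begin{equation}\label{eq-flow}
\partial_\sigma w_\sigma=1-\frac\tau{12}\Delta(1/w_\sigma)=1+\frac\tau{12}\dv(w_\sigma^{-2}\nabla w_\sigma),\qquad w_0=w .
\end{equation}
The maximum principle gives
\begin{equation}\label{eq-maxprinciple}
\min w+\sigma\le w_\sigma\le\max w+\sigma .
\end{equation}
So the equation is uniformly parabolic on bounded time intervals. A uniformly parabolic equation of this divergence form, with smooth coefficients and smooth periodic data, has a smooth periodic solution \cite[Chapter~V]{LSU}. Hence $w_\sigma$ exists for all $\sigma\ge0$.

\begin{prop}\label{prop-lower}
The excess $\cE_\tau(w_\sigma)$ is nonincreasing in $\sigma$, and
\[
\cE_\tau(w)\ge\int_0^\infty I_\tau(w_\sigma)\,d\sigma\ge0 .
\]
\end{prop}

\begin{proof}
By \eqref{eq-variation} and \eqref{eq-bloch}, the derivative of $\cM_\tau(w_\sigma)$ is $\int p_\tau\,\partial_\sigma w_\sigma$, with $p_\tau$ built from $w_\sigma$. The derivative of $\int w_\sigma$ is $|Q|$. Hence $\frac d{d\sigma}\cE_\tau(w_\sigma)=-I_\tau(w_\sigma)$. It remains to show that $\liminf_{\sigma\to\infty}\cE_\tau(w_\sigma)\ge0$.

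Let $[f]$ denote the mean of $f$ over $Q$. The expectation of $PP^*$ in the normalized plane wave with frequency $\gamma\in\Gamma^*$ is $[u]\,|k+\gamma|^2$. By Jensen's inequality, $\Tr e^{-tPP^*}\ge\sum_\gamma e^{-t[u]|k+\gamma|^2}$. Averaging over $k$ and integrating in $t$ gives $\cM_\tau(w)\ge|Q|/(4\pi\tau[u])$.

Also, $[w][u]-1$ is half the mean of $(w(x)-w(x'))^2u(x)u(x')$ over $Q\times Q$. It follows that $[w]-1/[u]\le\frac12(\max w-\min w)^2[u]$. Applying both bounds to $w_\sigma$ and using \eqref{eq-maxprinciple}, we find that $\cE_\tau(w_\sigma)\ge-C/\sigma$.
\end{proof}

\section{Dissipation vs.\ Dirichlet energy}\label{sec-dissipation}

In this section we show that the total dissipation recovers the Dirichlet energy, with the sharp constant.

\begin{lem}\label{lem-liminf}
Let $\tau_n\to0$, and let $w_n$ be smooth positive periodic functions converging in $L^1(Q)$ to some $w$. If $\Lambda=\liminf\cE_{\tau_n}(w_n)$ is finite, then for every $\sigma>0$ we have $\log(w+\sigma)\in H^1(\R^2/\Gamma)$ and
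\[
\frac1{48\pi}\int_Q|\nabla\log(w+\sigma)|^2\le\Lambda .
\]
\end{lem}

We first bound $I_\tau$ from below by quantities that involve no derivatives of the density. For smooth positive $w$, define
\[
H_t(x)=\frac1{4\pi}\int_0^\infty\bigl(\Prob[W_{t/a}(x)\ge a]-\one\{a\le1\}\bigr)\frac{da}a .
\]

\begin{prop}\label{prop-duality}
For $t\ge\tau$ and every smooth periodic vector field $V$,
\[
\frac t\tau I_\tau(w)\ge-\frac13\int H_t\,\bigl(2\dv V+t\Delta|V|^2\bigr)-\frac{2t}3\int|V|^2p_tw .
\]
\end{prop}

\begin{proof}
The function
\[
t^{-2}\Psi_t(\lambda,\lambda')=\Bigl|\int_\lambda^{\lambda'}e^{-ty}\,dy\Bigr|\cdot\frac{\tanh(t|\lambda-\lambda'|/2)}t
\]
is nonincreasing in $t$. So Proposition~\ref{prop-dissipation} gives
\begin{equation}\label{eq-later}
\frac t\tau I_\tau(w)\ge\frac1{3t}\Av\sum_{i,j}\frac{|b_{ij}|^2}{\lambda_i\lambda_j}\Psi_t(\lambda_i,\lambda_j).
\end{equation}
Put $g_i=e^{-t\lambda_i}$, $\varphi=t(V_1-iV_2)$ and $c_{ij}=\int\varphi\,\sd\bar\psi_i\,\sd\psi_j$. Completing a square shows that
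\[
|b_{ij}|^2\Psi_t(\lambda_i,\lambda_j)\ge2(g_i-g_j)\operatorname{Re}(\bar b_{ij}c_{ij})-(g_i+g_j)|c_{ij}|^2 .
\]
Parseval's identity for the bases $\sd\psi_j/\sqrt{\lambda_j}$ and $\sd\bar\psi_i/\sqrt{\lambda_i}$ gives
\begin{align*}
\sum_j\frac{\bar b_{ij}c_{ij}}{\lambda_j}&=\int\varphi\,\psi_i\,\sd\bar\psi_i,&
\sum_i\frac{\bar b_{ij}c_{ij}}{\lambda_i}&=-\int\varphi\,\bar\psi_j\,\sd\psi_j,\\
\sum_j\frac{|c_{ij}|^2}{\lambda_j}&=\int|\varphi|^2|\sd\bar\psi_i|^2,&
\sum_i\frac{|c_{ij}|^2}{\lambda_i}&=\int|\varphi|^2|\sd\psi_j|^2 .
\end{align*}
Let $f=2\dv V+t\Delta|V|^2$. Using $\operatorname{Re}(\varphi\,\sd|\psi_i|^2)=tV\cdot\nabla|\psi_i|^2$ and \eqref{eq-gradient}, and integrating by parts, we get
\[
\sum_{i,j}\frac{|b_{ij}|^2}{\lambda_i\lambda_j}\Psi_t(\lambda_i,\lambda_j)\ge-t\sum_i\frac{g_i}{\lambda_i}\int f|\psi_i|^2-2t^2\sum_ig_i\int|V|^2w|\psi_i|^2 .
\]

We now average over $k$. Since $f$ is a divergence, $|\int f|\psi_i|^2|\le C\sqrt{\lambda_i}$. Also $\Av\sum_ig_i\lambda_i^{-1/2}<\infty$. So the average of the first sum on the right converges absolutely, and by \eqref{eq-bloch} it equals $\lim_{T\to\infty}\int_t^T\int fp_{t'}\,dx\,dt'$. By \eqref{eq-bridge},
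\[
\int_t^Tp_{t'}\,dt'=H_t-H_T+\frac1{4\pi}\log\frac Tt .
\]
Expanding $w$ in a Fourier series shows that $W_r\to[w]$ in $L^2(dx\otimes\Prob)$ as $r\to\infty$. Since $\min w\le W_r\le\max w$, the function $H_T$ tends to a constant in $L^1(Q)$. As $\int f=0$, the limit above is $\int fH_t$. Substituting into \eqref{eq-later} finishes the proof.
\end{proof}

\begin{prop}\label{prop-lsc}
Let $\tau_n\to0$ and $\sigma>0$. Let $v_n\ge\sigma$ be smooth and periodic, with $v_n\to v$ in $L^1(Q)$ and $\sup_n\cE_{\tau_n}(v_n)<\infty$. For every smooth periodic vector field $V$,
\[
\liminf_nI_{\tau_n}(v_n)\ge\frac1{6\pi}\int\bigl(-\log v\,\dv V-|V|^2v\bigr).
\]
\end{prop}

\begin{proof}
A superscript $n$ marks objects built from $v_n$. For any $r_n\to0$, continuity of translations gives $W^n_{r_n}\to v$ in $L^1(dx\otimes\Prob)$. The bracket in the definition of $H^n_t$ vanishes for $a<\min(\sigma,1)$, and by Markov's inequality its $L^1(Q)$ norm is at most $C/a$. Dominated convergence therefore gives
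\begin{equation}\label{eq-Hlimit}
H^n_{t_n}\to\frac1{4\pi}\log v\quad\text{in }L^1(Q)\quad\text{whenever }t_n\to0 .
\end{equation}

For an open set $O\subset(1,\infty)$ and a continuous periodic $f\ge0$, put
\[
\nu_n(O,f)=\tau_n\int_O\frac{dy}y\int f\,p^n_{y\tau_n}v_n
=\int fv_n\int_0^\infty\E\Bigl[\frac{\one\{rW^n_{r\tau_n}\in O\}}{rW^n_{r\tau_n}}\Bigr]\frac{dr}{4\pi r}\,dx ,
\]
where we used \eqref{eq-bridge}. By Fatou's lemma,
\[
\liminf_n\nu_n(O,f)\ge\nu(O,f):=\int_O\frac{dy}{4\pi y^2}\int fv .
\]
On the other hand, $\nu_n((1,\infty),1)=\tau_n\cM_{\tau_n}(v_n)\le\nu((1,\infty),1)+o(1)$, because the excess is bounded above. Take $O=(1,1+\varepsilon)$, and apply the lower bound also to $(O,\|f\|_\infty-f)$ and to $((1+\varepsilon,\infty),\|f\|_\infty)$. It follows that $\nu_n(O,f)\to\nu(O,f)$.

Now use Proposition~\ref{prop-duality} with $t=y\tau_n$, and integrate over $y\in O$ against $dy/y^2$. The last term becomes $-\frac23\nu_n(O,|V|^2)$. Together with \eqref{eq-Hlimit}, this gives
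\[
\log(1+\varepsilon)\,\liminf_nI_{\tau_n}(v_n)\ge\frac\varepsilon{1+\varepsilon}\cdot\frac1{6\pi}\int\bigl(-\log v\,\dv V-|V|^2v\bigr).
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-liminf}]
Pass to a subsequence with $\cE_{\tau_n}(w_n)\to\Lambda$. Let $w_{n,\sigma}$ solve \eqref{eq-flow} with $\tau=\tau_n$ and initial value $w_n$. For smooth positive periodic $v$, the function $f=(v+\sigma)^{-1}-w_{n,\sigma}^{-1}$ has the sign of $w_{n,\sigma}-v-\sigma$. Kato's inequality $\int\operatorname{sgn}(f)\Delta f\le0$ then gives
\[
\frac d{d\sigma}\|w_{n,\sigma}-v-\sigma\|_1\le\frac{\tau_n}{12}\bigl\|\Delta(v+\sigma)^{-1}\bigr\|_1 .
\]
Taking $v$ close to $w$ in $L^1$, we conclude that $w_{n,\sigma}\to w+\sigma$ in $L^1$ for each $\sigma$.

We have $w_{n,\sigma}\ge\sigma$ and $\cE_{\tau_n}(w_{n,\sigma})\le\cE_{\tau_n}(w_n)$, so Proposition~\ref{prop-lsc} applies. With Proposition~\ref{prop-lower} and Fatou's lemma, it gives $\Lambda\ge\int_0^\infty\mathcal I(\sigma)\,d\sigma$, where
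\[
\mathcal I(\sigma)=\frac1{6\pi}\sup_V\int\bigl(-\log(w+\sigma)\dv V-|V|^2(w+\sigma)\bigr).
\]
Suppose that $\mathcal I(\sigma)<\infty$. The Riesz representation theorem in $L^2((w+\sigma)\,dx)$ shows that $\log(w+\sigma)\in W^{1,1}$ and
\[
\mathcal I(\sigma)=\frac1{24\pi}\int\frac{|\nabla\log(w+\sigma)|^2}{w+\sigma}.
\]
The functions $\log(w+\sigma)$, $\sigma>0$, are smooth Lipschitz functions of one another. So all of them lie in $W^{1,1}$, and by the chain rule $g=(w+\sigma)\nabla\log(w+\sigma)$ does not depend on $\sigma$. Therefore
\[
\Lambda\ge\frac1{24\pi}\int|g|^2\int_\sigma^\infty\frac{d\sigma'}{(w+\sigma')^3}\,dx=\frac1{48\pi}\int|\nabla\log(w+\sigma)|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
The inequalities are Propositions~\ref{prop-upper} and~\ref{prop-lower}. Suppose that $\cE_\tau(w)=0$. Then $I_\tau(w_\sigma)=0$ for almost every $\sigma>0$. Fix such a $\sigma$. By Proposition~\ref{prop-dissipation}, for almost every $k$ the coefficients $b_{ij}$ built from $w_\sigma$ vanish unless $\lambda_i=\lambda_j$. Since $\kappa(m,0)=0$, formula \eqref{eq-kappa} gives $I_t(w_\sigma)=0$ for all $t>0$.

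Proposition~\ref{prop-lsc} applies to the constant sequence $v_n=w_\sigma$, whose excess is bounded by Proposition~\ref{prop-upper}. Taking $V=\nabla w_\sigma/2w_\sigma^2$ shows that $w_\sigma$ is constant. Letting $\sigma\to0$, we see that $w$ is constant.
\end{proof}

\section{From smooth tori to non-smooth planes}\label{sec-plane}

Two approximations remain. The first removes smoothness.

\begin{prop}\label{prop-smoothing}
Let $w=e^\rho\in L^1(Q)$ be periodic, and let $\tau,\varepsilon>0$. There is a smooth positive periodic $\tilde w$ with $\|\tilde w-w\|_1\le\varepsilon$ and $\cE_\tau(\tilde w)\le\cE_\tau(w)+\varepsilon$. In particular $\cE_\tau(w)\ge0$. If $\rho\in H^1(\R^2/\Gamma)$, then $\cE_\tau(w)\le\frac1{32\pi}\int_Q|\nabla\rho|^2$.
\end{prop}

\begin{proof}
If $w_j\to w$ in $L^1(Q)$, then for each $t$ the corresponding lengths of $(x,t,\ell)$ converge in $L^1(Q\times\mathcal L)$.

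Replacing $w$ by $\min(w,n)$ does not increase $\cM_\tau$, and for large $n$ it changes $w$ little in $L^1$. So for the first claim we may assume $w\le n$. The mollifications $w_j$ of $w$ are smooth, positive and at most $n$. Only loops with $t\ge2\tau/n$ can then be counted, and these have finite mass. The reverse Fatou lemma gives $\limsup\cM_\tau(w_j)\le\cM_\tau(w)$, which proves the first claim. Nonnegativity follows from Proposition~\ref{prop-lower}.

If $\rho\in H^1$, its mollifications $\rho_j$ converge in $H^1$, and $e^{\rho_j}\to w$ in $L^1$. For $\tau'<\tau$, Fatou's lemma gives $\cM_\tau(w)\le\liminf\cM_{\tau'}(e^{\rho_j})$. Apply Proposition~\ref{prop-upper} and let $\tau'\uparrow\tau$.
\end{proof}

The second removes periodicity. Suppose that $S\subset\{|x|\le R\}$. For $K\ge4R$, let $\Gamma=K\mathbb Z^2$ and $Q=[-K/2,K/2)^2$, and let $\rho^K$ be the periodic extension of $\rho|_Q$. Write $\|\ell\|=\max_s|\ell(s)|$. For the Brownian bridge, this has finite moments of all orders.

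\begin{prop}\label{prop-periodize}
Let $\rho\in\cA_S$ and $\delta>0$. Either $E_\delta(\rho)$ and $\cE_{\delta/2}(e^{\rho^K})$ are both infinite, or they differ by at most $C(R^2+\delta)/K^2$, where $C$ is universal.
\end{prop}

\begin{proof}
The second quantity is the integral of $\one\{\len_{\rho^K}\ge\delta\}-\one\{\clen_\rho\ge\delta\}$ over loops centered in $Q$. So the two integrands differ, by $1$, only in the following cases:
\begin{itemize}
\item $x\in Q$, and exactly one of $\len_\rho(L)$ and $\len_{\rho^K}(L)$ is less than $\delta$;
\item $x\notin Q$, and exactly one of $\len_\rho(L)$ and $t$ is less than $\delta$.
\end{itemize}
In the first case the loop meets a nonzero lattice translate of $S$, and in the second it meets $S$. In both cases $\sqrt t\,\|\ell\|\ge K/4$ and $|x|\le3\sqrt t\,\|\ell\|$. Such loops with $t\le2\delta$ therefore have mass at most
\[
C\int_0^{2\delta}\E\Bigl[t\|\ell\|^2\cdot\frac{t\|\ell\|^2}{K^2}\Bigr]\frac{dt}{t^2}\le\frac{C\delta}{K^2}.
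\]
If $t>2\delta$, the loop either spends half of its time in $S$, or has center in $Q$ and spends half of its time in $S+\Gamma$. For fixed $(t,\ell)$, the set of such centers has area at most $4|S|$, by Markov's inequality. So these loops have mass at most
\[
4|S|\int_0^\infty\Prob\bigl[\sqrt t\,\|\ell\|\ge K/4\bigr]\frac{dt}{t^2}\le\frac{CR^2}{K^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-brownian}]
Part (a) follows from Propositions~\ref{prop-smoothing} and~\ref{prop-periodize} on letting $K\to\infty$.

For (c), we may assume that $\Lambda=\liminf E_{\delta_n}(\rho_n)$ is finite. Fix $K$. The same two propositions provide smooth positive periodic $\tilde w_n\to e^{\rho^K}$ in $L^1(Q)$ with $\liminf\cE_{\delta_n/2}(\tilde w_n)\le\Lambda+CR^2/K^2$. Apply Lemma~\ref{lem-liminf} and let $K\to\infty$. We find that the functions $\log\frac{e^\rho+\sigma}{1+\sigma}$ lie in $H^1_S$ and have Dirichlet energy at most $48\pi\Lambda$. They converge pointwise to $\rho$ as $\sigma\to0$. By weak compactness, $\rho\in H^1_S$ and $(\rho,\rho)_\nabla\le48\pi\Lambda$.

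If $\rho\in H^1_S$, part (b) follows from Theorem~\ref{thm-general}(a), since $\frac1{2\pi}\cdot\frac12\cdot\frac1{12}=\frac1{48\pi}$. Otherwise (c) gives $E_\delta(\rho)\to\infty$, and it suffices to bound $E_\delta(\rho;D^c)$ from above. Let $d_0$ be the distance from $S$ to $D^c$. A loop centered outside $D$ contributes positively only if $t<\delta$ and it meets $S$. Then $\sqrt t\,\|\ell\|\ge d_0$ and $|x|\le(1+R/d_0)\sqrt t\,\|\ell\|$. As in the proof of Proposition~\ref{prop-periodize}, these loops have mass $O(\delta)$.
\end{proof}

\section{Open questions}\label{sec-open}

The upper constant in Theorem~\ref{thm-brownian}(a) exceeds the limiting constant by a factor of $3/2$. The loss comes from the convexity inequality in Proposition~\ref{prop-upper}, which is not asymptotically sharp as $\delta\to0$.

\begin{ques}
Is $E_\delta(\rho)\le\frac1{48\pi}(\rho,\rho)_\nabla$ for all $\delta$ and $\rho$? More strongly, is $E_\delta(\rho)$ nonincreasing in $\delta$?
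\end{ques}

By Proposition~\ref{prop-bridge}, the periodic form of the second question asks whether $\int_Qp_tw\ge\frac1{4\pi t}\int_Qw$ for every $t$. Theorem~\ref{thm-torus} proves this only after integration against $dt/t$ over an arbitrary half-line $[\tau,\infty)$. The question is a flat counterpart of the problem of minimizing the heat trace on the two-sphere, studied by Morpurgo \cite{Mor}.

Our sum rule uses the flat background in an essential way, so the following is also left open.

\begin{ques}
On a closed surface of genus at least two, fix a conformal class and an area. Does the metric of constant curvature minimize the mass of contractible Brownian loops of length at least $\delta$, for every $\delta>0$?
\end{ques}

\begin{thebibliography}{APPS22}

\bibitem[Alv83]{Alv} O. Alvarez. Theory of strings with boundaries: fluctuations, topology and quantum geometry. \emph{Nuclear Phys. B} 216 (1983), 125--184.

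\bibitem[APPS22]{APPS} M. Ang, M. Park, J. Pfeffer and S. Sheffield. Brownian loops and the central charge of a Liouville random surface. \emph{Ann. Probab.} 50 (2022), 1322--1358.

\bibitem[BBM01]{BBM} J. Bourgain, H. Brezis and P. Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem[BW23]{BW} N. Berestycki and M. D. Wong. Weyl's law in Liouville quantum gravity. arXiv:2307.05407.

\bibitem[Gil95]{Gil} P. B. Gilkey. \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, second edition. CRC Press, 1995.

\bibitem[HS97]{HS1} E. M. Harrell II and J. Stubbe. On trace identities and universal eigenvalue estimates for some partial differential operators. \emph{Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

\bibitem[HS11]{HS2} E. M. Harrell II and J. Stubbe. Trace identities for commutators, with applications to the distribution of eigenvalues. \emph{Trans. Amer. Math. Soc.} 363 (2011), 6385--6405.

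\bibitem[LSU68]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem[LW04]{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem[Mor96]{Mor} C. Morpurgo. Local extrema of traces of heat kernels on $S^2$. \emph{J. Funct. Anal.} 141 (1996), 335--364.

\bibitem[MS67]{MS} H. P. McKean and I. M. Singer. Curvature and the eigenvalues of the Laplacian. \emph{J. Differential Geom.} 1 (1967), 43--69.

\bibitem[Ngu06]{Ngu} H.-M. Nguyen. Some new characterizations of Sobolev spaces. \emph{J. Funct. Anal.} 237 (2006), 689--720.

\bibitem[Oki07]{Oki} K. Okikiolu. A negative mass theorem for the 2-torus. arXiv:0711.3489.

\bibitem[OPS88]{OPS} B. Osgood, R. Phillips and P. Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.} 80 (1988), 148--211.

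\bibitem[Pol81]{Pol} A. M. Polyakov. Quantum geometry of bosonic strings. \emph{Phys. Lett. B} 103 (1981), 207--210.

\bibitem[PPS23]{PPS} M. Park, J. Pfeffer and S. Sheffield. Brownian loops on non-smooth surfaces and the Polyakov-Alvarez formula. arXiv:2302.02358.

\bibitem[Qui85]{Qui} D. Quillen. Determinants of Cauchy-Riemann operators over a Riemann surface. \emph{Funct. Anal. Appl.} 19 (1985), 31--34.

\bibitem[Tru67]{Tru} N. S. Trudinger. On imbeddings into Orlicz spaces and some applications. \emph{J. Math. Mech.} 17 (1967), 473--483.

\end{thebibliography}
\end{document}
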